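\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\zZ}{\mathbb{Z}}
\newcommand{\dS}{\mathbb{S}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\unit}{\mathbf{1}}
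\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\uuG}{\underline{\underline{G}}}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\BrPic}{\mathbf{BrPic}}
\newcommand{\PivBrPic}{\mathbf{PivBrPic}}
\newcommand{\SphBrPic}{\mathbf{SphBrPic}}
\newcommand{\Ext}{\mathbf{Ext}}
\newcommand{\PivExt}{\mathbf{PivExt}}
\newcommand{\SphExt}{\mathbf{SphExt}}
\newcommand{\MonFun}{\mathbf{MonFun}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Vect}{Vec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\chr}{char}

\begin{document}

\title[Obstructions to pivotal extensions]{Obstructions to pivotal extensions of fusion categories in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

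\begin{abstract}
Czenky, Jaklitsch, Nikshych, Plavnik, Reutter, Sanford and Yadav classified pivotal and spherical graded extensions and found two obstructions to extending such a structure. We compute these obstructions for fusion categories and determine their range. Both can be read off from the Grothendieck ring and the dimensions in the trivial component. In characteristic $2$, every graded extension of a pivotal fusion category is spherical. In any other characteristic, each of the two obstructions to sphericality can be prescribed, even when the trivial component has only one pivotal structure. Hence for every non-trivial finite group $G$, of even or odd order, some $G$-extension of a spherical fusion category is not pivotal.
\end{abstract}

\subjclass[2020]{18M20, 18M15}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Every object of a fusion category is isomorphic to its double dual. A pivotal structure is a choice of such isomorphisms that is natural and respects tensor products. It assigns a dimension to each object, and it is spherical when dual objects receive the same dimension. Spherical structures are needed to build state sums from a fusion category \cite{BW}. Etingof, Nikshych and Ostrik conjectured that a pivotal structure always exists \cite[Conj.~2.8]{ENO05}. Lin and Zheng recently refuted this over $\mathbb{C}$ \cite{LZ}; see also \cite{LWZ,Shen}.

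A basic way to enlarge a fusion category $\C$ is to pass to a $G$-extension, that is, a fusion category $\D=\bigoplus_{g\in G}\D_g$ faithfully graded by a finite group $G$ with $\D_e=\C$. Such extensions correspond to monoidal $2$-functors $\uuG\to\BrPic(\C)$ \cite{ENO10,DN}. If $\C$ is pseudo-unitary, then so is $\D$, which is therefore spherical \cite[Prop.~2.6]{BJ}. The general case was studied by Czenky, Jaklitsch, Nikshych, Plavnik, Reutter, Sanford and Yadav \cite{CJN}. They classified pivotal and spherical extensions by monoidal $2$-functors into refinements $\PivBrPic(\C)$ and $\SphBrPic(\C)$ of $\BrPic(\C)$. They also showed that a spherical structure on $\C$ extends to one on $\D$ exactly when two obstructions vanish: a $1$-cocycle $O_1\colon G\to\Inv(\Z(\C))$ whose values have order at most $2$, and a class $O_2\in H^2(G,\mu_2)$. Here $\mu_2=\{t\in\kk\mid t^2=1\}$, and $\kk$ is the algebraically closed ground field.

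These obstructions were proposed in \cite{CJN} as a tool for finding non-pivotal categories. In the obstructed examples given there, however, the obstruction disappears once the pivotal structure on $\C$ is changed. In this article we compute $O_1$ and $O_2$ for fusion categories and find the values that they take in each characteristic.

\subsection*{Main results}

\subsubsection*{Classification by the Grothendieck ring}
For fusion categories, the lifting problem of \cite{CJN} can be solved without reference to Serre functors or to the associator of $\D$.

\begin{mainthm}\label{thm:A}
Let $\D$ be a $G$-extension of a pivotal fusion category $(\C,\fp)$, and let $d\colon\Gr(\C)\to\kk$ be the dimension function of $\fp$.
\begin{enumerate}
\item[(i)] Taking dimensions is a bijection from the pivotal structures on $\D$ that extend $\fp$ to the ring homomorphisms $\delta\colon\Gr(\D)\to\kk$ that extend $d$ and are non-zero on each $\Gr(\D_g)$.
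\item[(ii)] $O_1(g)$ is trivial if and only if there are $X\in\D_g$ and $Y\in\D_{g^{-1}}$ such that $d(X\otimes Y)\neq0$ and $d(X\otimes A\otimes Y)=d(A)\,d(X\otimes Y)$ for all $A\in\C$.
\item[(iii)] If $O_1$ is trivial, then for any simple objects $X_g\in\D_g$ and $Y_g\in\D_{g^{-1}}$ the second obstruction in $H^2(G,\kk^\times)$ is represented by
\[
(g,h)\longmapsto\frac{d(X_g\otimes Y_g)\,d(X_h\otimes Y_h)}{d(X_g\otimes X_h\otimes Y_{gh})}.
\]
\end{enumerate}
\end{mainthm}

Thus $\PivExt(G,\C)$ is the $2$-groupoid of pairs $(\D,\delta)$, with $1$-cells required to preserve $\delta$.

\subsubsection*{Vanishing in characteristic two}
In characteristic $2$ the class $O_2\in H^2(G,\mu_2)$ is trivial because $\mu_2$ is. The group $\Inv(\Z(\C))$ can still have $2$-torsion, so $O_1$ remains as an obstruction in \cite{CJN}. We show that for fusion categories it vanishes too.

\begin{mainthm}\label{thm:B}
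Let $\chr\kk=2$. A fusion category $\C$ that admits a pivotal structure has exactly one spherical structure, and for this structure the forgetful $2$-functor $\SphBrPic(\C)\to\BrPic(\C)$ is an equivalence. Consequently
\[
\SphExt(G,\C)\simeq\MonFun(\uuG,\BrPic(\C))\simeq\Ext(G,\C),
\]
and every $G$-extension of $\C$ has exactly one spherical structure.
\end{mainthm}

\subsubsection*{Realization in all other characteristics}
Outside characteristic $2$, neither obstruction can be restricted further. For a subgroup $H\le G$ we write $\D_H=\bigoplus_{h\in H}\D_h$.

\begin{mainthm}\label{thm:C}
Let $\chr\kk\neq2$ and let $G$ be a finite group.
\begin{enumerate}
\item[(i)] Let $N$ be a finite $\mathbb{F}_2[G]$-module and $o\colon G\to N$ a $1$-cocycle. There are a spherical fusion category $\C$ with only one pivotal structure, a $G$-extension $\D$ of $\C$, and a $G$-equivariant embedding $N\subseteq\Inv(\Z(\C))$ such that $O_1=o$.
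\item[(ii)] Let $H\le G$ and $\omega\in H^2(H,\mu_2)$. There are a spherical fusion category $\C$ with only one pivotal structure and a $G$-extension $\D$ of $\C$ such that $O_1$ is trivial exactly on $H$ and the obstruction $O_2$ of $\D_H$ is $\omega$.
\item[(iii)] Let $\cS\subseteq\cP$ be sets of subgroups of $G$, both closed under taking subgroups, with $\cP\neq\emptyset$. There is a faithfully $G$-graded fusion category $\D$ such that $\D_H$ admits a pivotal structure if and only if $H\in\cP$, and a spherical structure if and only if $H\in\cS$.
\end{enumerate}
\end{mainthm}

In (i) and (ii), every pivotal structure on $\D$ must extend the given one on $\C$, so the obstructions cannot be avoided. The closure conditions in (iii) are necessary, since pivotal and spherical structures restrict to subcategories. Theorem~\ref{thm:B} and the case $H=1$ of (ii) give a dichotomy.

\begin{maincor}\label{cor:D}
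Let $G$ be any non-trivial finite group. The following are equivalent:
\begin{enumerate}
\item[(a)] $\chr\kk=2$;
\item[(b)] every $G$-extension of a spherical fusion category over $\kk$ admits a spherical structure;
\item[(c)] every $G$-extension of a spherical fusion category over $\kk$ admits a pivotal structure.
\end{enumerate}
In particular, the pivotality conjecture fails in every odd characteristic.
\end{maincor}

The closest earlier result is due to Shen \cite[Thm.~C]{Shen}. From the category of Lin and Zheng and a central element $c$ of order at most $2$ in a finite group $\Gamma$, he builds a complex fusion category graded by $\Gamma/\langle c\rangle$. In the present language this proves Theorem~\ref{thm:C}(ii) for $\kk=\mathbb{C}$ and $H=G$. By the transfer homomorphism, that family contains no non-pivotal extension of a spherical category by a group of odd order. We use Shen's diagonal condensation, applied to group-theoretical rather than pointed categories. The complex input of Section~\ref{sec:seed} is a variant of the constructions in \cite{LZ,LWZ}; what we add there is its reduction modulo every odd prime. Over $\mathbb{C}$, the use of dimensions to detect pivotal module categories goes back to Schaumann \cite{Sch}.

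\subsection*{Outlook}
Two stronger statements remain open. First, we do not know whether all fusion categories in characteristic $2$ are pivotal. Theorem~\ref{thm:B} shows only that a smallest counterexample would have no non-trivial grading. Second, in the examples for Theorem~\ref{thm:C}(i) and (ii), the cocycle $O_1$ is a coboundary in the full group $\Inv(\Z(\C))$. We do not know whether, for a fusion category, it can have a non-zero class in the unreduced group $H^1(G,\Inv(\Z(\C)))$.

\subsection*{Organization}
Section~\ref{sec:prelim} collects the results that we quote. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Sections~\ref{sec:numerical} and~\ref{sec:two}. In Section~\ref{sec:seed} we construct a spherical category with a central object whose dimension is forced to be $-1$. Section~\ref{sec:realization} deduces Theorem~\ref{thm:C} and ends with examples.

\section{Preliminaries}\label{sec:prelim}

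We follow the conventions of \cite{EGNO}, and identify $(X\otimes Y)^{**}$ with $X^{**}\otimes Y^{**}$. All groups used for gradings are finite.

\subsection{Traces and pivotal structures}\label{subsec:traces}
Let $\C$ be a fusion category. The trace of $a\colon X\to X^{**}$ is $\tr(a)=\ev_{X^*}(a\otimes\id_{X^*})\coev_X\in\kk$. It is additive, multiplicative, and preserved by tensor functors. For simple $X$ it is an isomorphism $\Hom(X,X^{**})\to\kk$ \cite[\S\S4.7--4.8]{EGNO}. So a natural isomorphism $a\colon\id\Rightarrow(-)^{**}$ is the same as a nowhere zero function $X\mapsto\tr(a_X)$ on simple objects. For a pivotal structure $\fp$, this function is the dimension $d$, a ring homomorphism $\Gr(\C)\to\kk$. The structure is spherical when $d(X)=d(X^*)$ for all $X$.

A \emph{character} of $\C$ is a tensor automorphism of $\id_\C$, or equivalently a half-braiding on $\unit$. Characters are the homomorphisms from the universal grading group to $\kk^\times$, so they depend only on the fusion rules. If pivotal structures exist, they form a torsor over the characters, and $\fp\chi$ has dimensions $\chi(X)d(X)$.

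Let $\mathcal{R}\colon\id\Rightarrow(-)^{****}$ be the Radford isomorphism, and let $|X|^2$ be the squared norm of a simple object $X$. By \cite[Thm.~7.3]{ENO04}, an isomorphism $a\colon X\to X^{**}$ satisfies
\begin{equation}\label{eq:radford}
a^{**}a=\mathcal{R}_X\quad\Longleftrightarrow\quad\tr(a)^2=|X|^2 .
\end{equation}

\subsection{Graded extensions and their obstructions}\label{subsec:obstructions}
Let $\D$ be a $G$-extension of $\C$. Each $\D_g$ is an invertible $\C$-bimodule category, and $Y\mapsto-\otimes Y$ is an equivalence from $\D_h$ to the category $\Fun_\C(\D_g,\D_{gh})$ of left module functors \cite{ENO10,DN}. Schur's lemma gives two consequences.
\begin{enumerate}
\item[(S1)] A non-zero morphism between left $\C$-module autoequivalences of $\D_g$ is invertible.
\item[(S2)] If $Y\in\D_h$ is simple, every endomorphism of the left $\C$-module functor $-\otimes Y\colon\D_g\to\D_{gh}$ is a scalar.
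\end{enumerate}

We now recall the setting of \cite[\S\S3--4]{CJN}. Fix a pivotal structure $\fp$ on $\C$. The relative Serre functor $\dS_\M$ of an invertible $\C$-bimodule category $\M$ is then a bimodule autoequivalence. Hence $\dS_\M\cong Z_\M\triangleright-$ for a unique $Z_\M\in\Inv(\Z(\C))$. A pivotal structure on $\M$ is an isomorphism of bimodule functors $\id\Rightarrow\dS_\M$. It exists if and only if $Z_\M\cong\unit$, and it is unique up to a scalar.

If $\fp$ is spherical, there is a Radford isomorphism of bimodule functors $\id\Rightarrow\dS_\M^2$, compatible with bimodule equivalences. In particular $Z_\M^{\otimes2}\cong\unit$. A pivotal structure on $\M$ is spherical if its square is this isomorphism. The objects of $\PivBrPic(\C)$ and $\SphBrPic(\C)$ are invertible bimodule categories with these structures. The $1$-cells are the equivalences that preserve them, and the $2$-cells are those of $\BrPic(\C)$.

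For $\M=\D_g$, the Serre functor and the Radford isomorphism are the restrictions of $(-)^{**}$ and $\mathcal{R}$. A pivotal structure on $\D_g$ is thus a natural isomorphism $a_X\colon X\to X^{**}$ with $a_{A\otimes X\otimes A'}=\fp_A\otimes a_X\otimes\fp_{A'}$ for $A,A'\in\C$. The first obstruction is $O_1(g)=Z_{\D_g}$. It is a $1$-cocycle for the action of $G$ on $\Z(\C)$ determined by the isomorphisms of bimodule functors $g(Z)\otimes-\cong-\otimes Z$ on $\D_g$. If $O_1$ is trivial, choose a pivotal structure $a^g$ on each $\D_g$ and define scalars $O_2(g,h)$ by
\begin{equation}\label{eq:O2}
a^g_X\otimes a^h_{X'}=O_2(g,h)\,a^{gh}_{X\otimes X'}.
\end{equation}

\begin{theorem}[{\cite[\S\S3.4, 4.4 and 6.1]{CJN}}]\label{thm:CJN}
There is an equivalence
\[
\PivExt(G,\C)\simeq\MonFun(\uuG,\PivBrPic(\C)).
\]
The structure $\fp$ extends to $\D$ if and only if $O_1$ is the trivial function and $O_2$ is trivial in $H^2(G,\kk^\times)$. If $\fp$ is spherical, the same holds for spherical extensions, with $\SphExt(G,\C)$ and $\SphBrPic(\C)$, with the $a^g$ chosen spherical, and with $O_2\in H^2(G,\mu_2)$.
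\end{theorem}

\subsection{Algebras in fusion categories}
We use the following theorem of Coulembier, Stroi\'nski and Zorman, which holds in any characteristic. Over a fusion category, exact module categories are the semisimple ones.

\begin{theorem}[{\cite[Thm.~7.1]{CSZ}}]\label{thm:CSZ}
For an algebra $A$ in a fusion category $\C$, the following are equivalent: the module category $\C_A$ is exact; $A$ has no non-zero nilpotent ideal; $A$ is a finite product of simple algebras.
\end{theorem}

\section{Obstructions and the Grothendieck ring}\label{sec:numerical}

In this section $\D$ is a $G$-extension of a pivotal fusion category $(\C,\fp)$. We produce candidates for a pivotal structure on $\D$ as partial traces of $\fp$, and then test their monoidality by taking full traces.

For $Y\in\D_{g^{-1}}$ and $X\in\D_g$, the object $X\otimes Y$ lies in $\C$, so we may define $b^Y_X\colon X\to X^{**}$ by
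\[
b^Y_X=(\id_{X^{**}}\otimes\ev_{Y^*})(\fp_{X\otimes Y}\otimes\id_{Y^*})(\id_X\otimes\coev_Y).
\]
Call a natural transformation $a\colon\id\Rightarrow(-)^{**}$ on $\D_g$ \emph{left linear} if $a_{A\otimes X}=\fp_A\otimes a_X$ for all $A\in\C$.

\begin{lemma}\label{lem:partial}
The transformation $b^Y$ is left linear and $\tr(b^Y_X)=d(X\otimes Y)$. It is an isomorphism if $d(X\otimes Y)\ne0$ for some $X\in\D_g$.
\end{lemma}

\begin{proof}
Naturality is clear, and left linearity follows from $\fp_{A\otimes X\otimes Y}=\fp_A\otimes\fp_{X\otimes Y}$. Closing the strand $X$ in $b^Y_X$ gives $\tr(\fp_{X\otimes Y})$. If one of these traces is non-zero, then $b^Y\neq0$, and (S1) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
(i) By \S\ref{subsec:traces}, the dimension function of a pivotal structure determines it and is non-zero on simple objects. It remains to prove surjectivity.

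Given $\delta$, choose $Y_g\in\D_{g^{-1}}$ with $\delta(Y_g)\neq0$, and put $a=\delta(Y_g)^{-1}b^{Y_g}$ on $\D_g$. Then
\[
\tr(a_X)=\delta(Y_g)^{-1}\,d(X\otimes Y_g)=\delta(X)\qquad(X\in\D_g).
\]
Since $\delta$ is non-zero on $\Gr(\D_g)$, Lemma~\ref{lem:partial} shows that $a$ is a left linear isomorphism. In particular $\delta$ is non-zero on every simple object. On $\C$ we have $a=\fp$, as the traces agree.

Fix a simple $X'\in\D_h$ and let $X$ range over $\D_g$. The composite $(a_X\otimes a_{X'})^{-1}a_{X\otimes X'}$ is an automorphism of the left module functor $-\otimes X'$. By (S2) it is a scalar $t$. Taking traces gives $\delta(X\otimes X')=t\,\delta(X)\delta(X')$, so $t=1$. Hence $a$ is a pivotal structure with dimension function $\delta$.

(ii) Suppose that $X$ and $Y$ are as in the statement. Then $b^Y$ is a left linear isomorphism. For simple $A\in\C$, the maps $b^Y_{X'\otimes A}$ and $b^Y_{X'}\otimes\fp_A$ differ by a scalar independent of $X'\in\D_g$, by (S2). At $X'=X$ their traces are equal and non-zero, so the scalar is $1$. Thus $b^Y$ is a pivotal structure on $\D_g$.

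Conversely, suppose that $O_1(g)$ is trivial. By the cocycle identity so is $O_1(g^{-1})$. Choose pivotal structures $a$ on $\D_g$ and $a'$ on $\D_{g^{-1}}$, and any simple $Y\in\D_{g^{-1}}$. By (S2) there is $t\in\kk^\times$ with $\fp_{X\otimes Y}=t\,a_X\otimes a'_Y$ for all $X\in\D_g$. Therefore
\begin{equation}\label{eq:proportional}
d(X\otimes Y)=t\tr(a'_Y)\tr(a_X).
\end{equation}
Since $\tr(a_{X\otimes A})=\tr(a_X)\,d(A)$, the required conditions hold for every simple $X$.

(iii) By \eqref{eq:proportional}, $b^{Y_g}$ is a non-zero multiple of a pivotal structure on $\D_g$. So we may take $a^g=b^{Y_g}$ in \eqref{eq:O2}. Taking traces there gives the formula.
\end{proof}

\section{Spherical extensions in characteristic two}\label{sec:two}

The object $Z_\M$ fixes all simple objects of $\M$. We first show that an invertible object whose order is the characteristic cannot fix any, and then deduce Theorem~\ref{thm:B}.

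\begin{lemma}\label{lem:free}
Let $\C$ be a fusion category in characteristic $p>0$, let $\M$ be an invertible $\C$-bimodule category, and let $z\in\C$ be invertible of order $p$. Then $z\triangleright X\not\cong X$ for every simple $X\in\M$.
\end{lemma}

\begin{proof}
The group $\kk^\times$ is uniquely $p$-divisible, so $H^n(\zZ/p\zZ,\kk^\times)=0$ for $n>0$. Hence $z$ generates a copy of $\Vect_{\zZ/p\zZ}$, and $A=\bigoplus_{i=0}^{p-1}z^{\otimes i}$ is the group algebra. It is simple, so $\C_A$ is exact by Theorem~\ref{thm:CSZ}. The category of left $A$-modules in $\M$ is $\Fun_\C(\C_A,\M)$, and this is an exact module category over $\Fun_\C(\M,\M)$ \cite[\S7.12]{EGNO}. As $\M$ is invertible, $\Fun_\C(\M,\M)$ is a fusion category. Therefore the category of left $A$-modules in $\M$ is semisimple.

Suppose that $z\triangleright X\cong X$. Rescale an isomorphism $z\triangleright X\to X$ so that its $p$-fold iterate is the identity. For a vector space $W$, the $A$-module structures on $X\otimes_\kk W$ then correspond to the operators $u$ on $W$ with $u^p=\id$, and submodules correspond to invariant subspaces. A unipotent Jordan block of size $2$ gives a module that is not semisimple, a contradiction.
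\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\fp$ be a pivotal structure on $\C$. It is spherical exactly when the character $\mathcal{R}^{-1}\fp^{**}\fp$ is trivial. Replacing $\fp$ by $\fp\chi$ multiplies this character by $\chi^2$. In characteristic $2$ the group of characters has odd order, so exactly one $\fp\chi$ is spherical. We fix that structure.

Let $\M$ be an invertible bimodule category, and let $z\in\C$ be the object underlying $Z_\M$. Then $z\otimes z\cong\unit$. Since $\C$ and $\M$ are semisimple, $\dS_\M$ is isomorphic as a linear functor to the Nakayama functor of $\M$ \cite[Thm.~4.26]{FSS}, which is the identity. So $z\triangleright X\cong X$ for every $X\in\M$, and Lemma~\ref{lem:free} forces $z\cong\unit$. Thus $Z_\M$ is given by a character of $\C$ with trivial square. Such a character is trivial, so $Z_\M\cong\unit$.

Hence $\M$ has a pivotal structure, unique up to a scalar. Rescaling it by $t$ multiplies its square by $t^2$, and squaring is a bijection of $\kk^\times$. So $\M$ has exactly one spherical structure. A bimodule equivalence intertwines the Radford isomorphisms, so it carries spherical structures to spherical structures. By uniqueness it is a $1$-cell of $\SphBrPic(\C)$. This shows that $\SphBrPic(\C)\to\BrPic(\C)$ is an equivalence.

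The remaining claims follow from Theorem~\ref{thm:CJN}, together with the first paragraph applied to $\D$.
\end{proof}

\section{A central object of dimension \texorpdfstring{$-1$}{-1}}\label{sec:seed}

All examples in Theorem~\ref{thm:C} are built from a single category.

\begin{proposition}\label{prop:seed}
Let $\chr\kk\ne2$. There are a spherical fusion category $\E$ over $\kk$ with no non-trivial characters, and an invertible object $\varepsilon\in\Z(\E)$ of dimension $-1$ with $\varepsilon\otimes\varepsilon\cong\unit$ and trivial self-braiding.
\end{proposition}

In \S\ref{subsec:complex} we construct $\E$ over $\mathbb{C}$, following the idea of \cite{LZ,LWZ} of combining Galois conjugates of one conformal embedding. We present it as the category of modules over a multiplicity-free algebra. This allows us to reduce it modulo odd primes in \S\ref{subsec:reduction}.

\subsection{The construction over the complex numbers}\label{subsec:complex}
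Let $q$ be a primitive $32$nd root of unity. Let $\X(q)$ be the modular category obtained from the quantum group of $\mathfrak{sp}_6$ at $q$, with $q$ attached to the short roots. For $q=e^{2\pi i/32}$ this is the category of level $4$. Its simple objects $V_\lambda$ are indexed by $4\ge\lambda_1\ge\lambda_2\ge\lambda_3\ge0$. They are self-dual, and $V_\lambda$ has twist
\[
q^{\lambda_1(\lambda_1+6)+\lambda_2(\lambda_2+4)+\lambda_3(\lambda_3+2)}.
\]
The only invertible objects are $\unit$ and $J=V_{444}$, and $J\otimes V_\lambda\cong V_{(4-\lambda_3,4-\lambda_2,4-\lambda_1)}$. The object $J$ generates a Tannakian subcategory. Its centralizer $\X(q)^{\mathrm{ev}}$ is spanned by the $V_\lambda$ with $\lambda_1+\lambda_2+\lambda_3$ even.

Let $\Y(q)$ be the modular category of modules over $\unit\oplus J$ in $\X(q)^{\mathrm{ev}}$. It has no non-trivial invertible objects \cite[Lem.~3.1]{LZ}. Indeed, the object underlying an invertible module has Frobenius--Perron dimension $2$. So it is either $\unit\oplus J$ or a simple object fixed by $J$. The latter are $V_{222}$, $V_{321}$ and $V_{420}$, and Weyl's formula shows that their Frobenius--Perron dimensions exceed $10$.

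The adjoint conformal embedding $(\mathfrak{sp}_6)_4\subset(\mathfrak{so}_{21})_1$ gives a connected \'etale algebra $A\supset\unit\oplus J$ in $\X(e^{2\pi i/32})$ with trivial twist. Its local modules form an Ising category with simple objects $A,\psi,\sigma$. As objects of $\X(q)$,
\begin{equation}\label{eq:branching}
A=\unit\oplus V_{310}\oplus V_{431}\oplus J,\qquad
\psi=V_{200}\oplus V_{330}\oplus V_{411}\oplus V_{442};
\end{equation}
see \cite{CKMP}, \cite[\S6]{DMNO} and \cite[\S4.1]{LZ}. In the Ising category, the dimensions and twists are
\begin{equation}\label{eq:ising}
d(\psi)=1,\quad\theta_\psi=-1,\qquad d(\sigma)=q^4+q^{-4},\quad\theta_\sigma=q^{10}.
\end{equation}
Weyl's formula gives $d(V_{310})=d(V_{431})=[7]_q^2$. Hence, in $\X(q)$,
\begin{equation}\label{eq:dimA}
d(A)=2(1+[7]_q^2)=2[8]_q^2=-8\,(q-q^{-1})^{-2}.
\end{equation}
By Galois conjugation, such an algebra exists for every primitive $32$nd root $q$, and \eqref{eq:branching}--\eqref{eq:dimA} continue to hold.

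Put $(q_1,q_2,q_3,q_4)=(q,q,q,q^5)$, and let
\[
\B=\boxtimes_{i=1}^4\X(q_i)^{\mathrm{ev}},\qquad\Y=\boxtimes_{i=1}^4\Y(q_i).
\]
Write $A_i,\psi_i,\sigma_i$ for the objects above in the $i$th factor. The local modules over $\boxtimes_iA_i$ form a product $\mathcal{I}$ of four Ising categories. The products of an even number of the $\psi_i$ span a Tannakian subcategory of $\mathcal{I}$ of dimension $8$. Its regular algebra $B'$ is also a connected \'etale algebra $B$ in $\B$. By \eqref{eq:branching}, the object $B$ is multiplicity-free, and all its summands are self-dual with trivial twist. Moreover,
\begin{equation}\label{eq:dimB}
d(B)=8\,d(A_1)d(A_2)d(A_3)d(A_4).
\end{equation}
Define $\E=\B_B$, the category of $B$-modules in $\B$. It is a spherical fusion category \cite{KO}. Since $A_i\supset\unit\oplus J$, we can also view $B$ as an algebra in $\Y$, and then $\E\simeq\Y_B$.

\begin{lemma}\label{lem:complex}
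The category $\E$ has no non-trivial characters. It contains an invertible local $B$-module $\varepsilon$ of order $2$, dimension $-1$ and trivial self-braiding.
\end{lemma}

\begin{proof}
By \cite[Cor.~3.30]{DMNO}, $\Z(\E)\simeq\Y\boxtimes(\Y_B^0)^{\mathrm{rev}}$, where $\Y_B^0\subset\E$ is the category of local modules. Since $\Y$ has no non-trivial invertible objects, every invertible object of $\Z(\E)$ lies in the second factor, on which the forgetful functor is fully faithful. So $\unit_\E$ has only the trivial half-braiding.

The category $\Y_B^0\simeq\mathcal{I}_{B'}^0$ has Frobenius--Perron dimension $4^4/8^2=4$. The products of the $\psi_i$ contribute two invertible objects $\unit$ and $f$, where $f$ has self-braiding $-1$. What remains is either two invertible objects or one object of Frobenius--Perron dimension $\sqrt2$.

The object $\Sigma=\boxtimes_i\sigma_i$ centralizes $B'$. So the free $B'$-module on $\Sigma$ is local. It has Frobenius--Perron dimension $4$ and contains neither $\unit$ nor $f$. As $4$ is not an integer multiple of $\sqrt2$, it has an invertible summand $\varepsilon$. The object of $\mathcal{I}$ underlying $\varepsilon$ has Frobenius--Perron dimension $8$, so it is $\Sigma\oplus\Sigma$. Using \eqref{eq:ising} and $q^{16}=-1$, we find
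\[
d(\varepsilon)=\tfrac{2}{8}\,(q^4+q^{-4})^3(q^{20}+q^{-20})=-1,\qquad\theta_\varepsilon=q^{10(1+1+1+5)}=-1.
\]
The self-braiding of $\varepsilon$ is therefore $\theta_\varepsilon/d(\varepsilon)=1$. Then $\varepsilon\otimes\varepsilon$ has self-braiding $1$ as well, so it is not $f$. In a group of order $4$ in which $f$ has order $2$, this forces $\varepsilon\otimes\varepsilon\cong\unit$.
\end{proof}

Local modules are central in $\E$, so Proposition~\ref{prop:seed} holds over $\mathbb{C}$. By Ocneanu rigidity \cite[Thm.~2.31]{ENO05}, all the data above are defined over a number field. This proves the proposition whenever $\chr\kk=0$.

\subsection{Reduction modulo odd primes}\label{subsec:reduction}
Let $\chr\kk$ be odd. Let $\cO$ be a finite extension of the ring of Witt vectors of $\kk$, with uniformizer $\varpi$ and fraction field $K$, such that $K$ contains $q$ and a field of definition of $B$. We allow ourselves further finite extensions.

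A \emph{model} of a ribbon fusion category over $K$ is an $\cO$-linear ribbon category that yields it by extension of scalars, and in which every object is a finite direct sum of objects $V_i$ with $\Hom(V_i,V_j)=\delta_{ij}\cO$. Its reduction modulo $\varpi$ is a ribbon fusion category over $\kk$ with the same fusion rules. The next lemma is a standard consequence of the linkage principle; compare \cite{EG}.

\begin{lemma}\label{lem:model}
The category $\X(q)$ has a model. Hence $\B$ has a model $\B_\cO$.
\end{lemma}

\begin{proof}
We use Lusztig's form of the quantum group over $\cO$, its Weyl modules $\Delta(\lambda)$, and the vector representation $V=\Delta(1,0,0)$. The ribbon structure is defined over $\cO$. The image of $q$ in $\kk$ still has order $32$, so the closed fundamental alcove over $\kk$ is given by $\lambda_1\le5$. For such $\lambda$, the reduction of $\Delta(\lambda)$ is simple by the linkage principle \cite{And}. So $\Delta(\lambda)$ is also a dual Weyl module, and there are no extensions between these modules.

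For $\lambda_1\le4$, the module $\Delta(\lambda)\otimes V$ has a Weyl filtration \cite{Kan}. Its factors are the $\Delta(\nu)$ with $\nu$ obtained from $\lambda$ by adding or removing a box. All have $\nu_1\le5$, so the filtration splits. If $\nu_1=5$, then $\Delta(\nu)$ is simple of quantum dimension zero over $K$, hence negligible over $K$. By induction, each $V^{\otimes n}$ is a direct sum of modules $\Delta(\lambda)$ with $\lambda_1\le4$ and of a module that is negligible over $K$. Every such $\lambda$ occurs for some $n$.

Take the category of direct sums of summands of the $V^{\otimes n}$, and divide it by the morphisms that are negligible over $K$. As $\cO$ is complete, the Krull--Schmidt theorem holds, and so the quotient is a model of $\X(q)$.
\end{proof}

\begin{lemma}\label{lem:integral}
The algebra $B$ is obtained by extension of scalars from a commutative separable algebra $B_\cO$ in $\B_\cO$.
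\end{lemma}

\begin{proof}
Write $B=\unit\oplus N$ with $N=\bigoplus_iN_i$, where the $N_i$ are simple, self-dual, pairwise non-isomorphic and different from $\unit$. The multiplication has components $\beta\colon N\otimes N\to\unit$ and $\mu\colon N\otimes N\to N$. The pairing $\beta$ is non-degenerate \cite[Rem.~3.4]{DMNO}, so it pairs each $N_i$ with itself. After adjoining square roots to $K$ and rescaling the $N_i$, we may assume that $\beta$ is a perfect pairing over $\cO$. Associativity reads
\begin{equation}\label{eq:assoc}
\mu(\mu\otimes\id)+\beta\otimes\id=\mu(\id\otimes\mu)+\id\otimes\beta,\qquad\beta(\mu\otimes\id)=\beta(\id\otimes\mu).
\end{equation}

Suppose that $\mu$ is not defined over $\cO$. Choose $m>0$ such that $\varpi^m\mu$ is defined over $\cO$ and has non-zero reduction $\bar\mu$. Multiply the two equations in \eqref{eq:assoc} by $\varpi^{2m}$ and $\varpi^m$ and reduce. We find that $\bar\mu$ is associative and that $\bar\beta(\bar\mu\otimes\id)=\bar\beta(\id\otimes\bar\mu)$.

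Adjoin a unit to $(N,\bar\mu)$. This gives an algebra $\bar B=\unit\oplus N$ in the fusion category $\B_\kk$, having $N$ as an ideal. Let $I$ be its largest nilpotent ideal. It does not contain $\unit$, so $I\subseteq N$. By Theorem~\ref{thm:CSZ}, $\bar B/I$ is a product of simple algebras. It contains $\unit$ only once, so it is simple. Hence its proper ideal $N/I$ is zero, and $N$ is nilpotent.

On the other hand, $\bar\mu$ has a non-zero component $N_i\otimes N_j\to N_l$. By the invariance and non-degeneracy of $\bar\beta$, it also has a non-zero component $N_j\otimes N_l\to N_i$. Since $N$ is multiplicity-free, we get $N_l\subseteq N_iN_j$ and $N_i\subseteq N_jN_l$. Thus $N_i\subseteq N_jN_iN_j$, so $N_i$ lies in every power of $N$. This is a contradiction.

Therefore $\mu$ is defined over $\cO$, and we obtain a commutative Frobenius algebra $B_\cO$ whose counit is the projection to $\unit$. Since the twist of $B$ is trivial, the comultiplication followed by the multiplication is the scalar $d(B)$. By \eqref{eq:dimA} and \eqref{eq:dimB}, this scalar is a unit of $\cO$. So $B_\cO$ is separable.
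\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:seed} in odd characteristic]
Let $\E_\cO$ be the category of $B_\cO$-modules in $\B_\cO$, and let $\E_\kk$ be the category of modules over the reduction of $B_\cO$ in $\B_\kk$. By separability, $\E_\kk$ is semisimple, and in both categories every module is a summand of a free module. Morphism spaces and relative tensor products are images of idempotents, so they commute with base change.

Let $P$ be the sum of the free modules on the simple objects of $\B_\cO$. Its endomorphism algebra is free over $\cO$ and has semisimple reduction. Lifting matrix units shows that it is a product of matrix algebras over $\cO$. Hence the simple objects of $\E$ and of $\E_\kk$ both correspond bijectively to the indecomposable objects of $\E_\cO$. It follows that $\E_\kk$ is a fusion category with the same fusion rules as $\E$. The universal grading group of $\E$ is perfect by Lemma~\ref{lem:complex}, so $\E_\kk$ has no non-trivial characters.

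The duality and spherical structure of $\E$ are defined over $\cO$, because $d(B)$ is a unit. The module $\varepsilon$ also comes from $\E_\cO$. The identities which say that it is local, of dimension $-1$ and with trivial self-braiding hold over $K$. So they hold over $\cO$, and therefore over $\kk$.
\end{proof}

\section{Realization of the obstructions}\label{sec:realization}

Throughout this section $\chr\kk\neq2$, except in Example~\ref{ex:nonss}. In \S\ref{subsec:transplant} we turn the problem of extending a sign character of a subgroup into the problem of finding a pivotal structure. We compute the resulting obstructions and prove Theorem~\ref{thm:C} in \S\ref{subsec:proofC}, and give examples in \S\ref{subsec:examples}.

\subsection{From characters of groups to pivotal structures}\label{subsec:transplant}
Fix a surjection $\pi\colon\Gamma\to G$ of finite groups, a $2$-subgroup $F\le\ker\pi$, and a homomorphism $\lambda\colon F\to\mu_2$. For $H\le G$ put $\Gamma_H=\pi^{-1}(H)$.

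\begin{proposition}\label{prop:transplant}
There is a faithfully $G$-graded fusion category $\D$ with the following property. For every $H\le G$, the pivotal structures on $\D_H$ are in bijection with the homomorphisms $\chi\colon\Gamma_H\to\kk^\times$ such that $\chi|_F=\lambda$. The spherical structures correspond to those $\chi$ with $\chi^2=1$.
\end{proposition}

Choose an embedding $\iota$ of $F$ into an alternating group $S$ of degree at least $5$. Set
\[
\tG=\Gamma\times S\times\mu_2,\qquad\tF=\{(f,\iota(f),\lambda(f))\mid f\in F\},\qquad c=(1,1,-1),
\]
and let $\tG_H=\Gamma_H\times S\times\mu_2$. Let $\K$ be the category of $\kk[\tF]$-bimodules in $\Vect_{\tG}$. As $|\tF|$ is invertible in $\kk$, this is a fusion category. It is faithfully $G$-graded through $\pi$, and it has a spherical structure with $d(Y)=\dim_\kk(Y)/|\tF|$.

\begin{lemma}\label{lem:characters}
The characters of $\K_H$ are the homomorphisms $\tG_H\to\kk^\times$ that are trivial on $\tF$. Such a homomorphism acts on a bimodule supported on $\tF\gamma\tF$ by its value at $\gamma$.
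\end{lemma}

\begin{proof}
These homomorphisms clearly define characters. For the converse, recall the description of the simple objects of $\K$; see \cite{GN}. Those supported on $\tF\gamma\tF$ correspond to the irreducible representations $\tau$ of $\tF^\gamma=\tF\cap\gamma\tF\gamma^{-1}$. For $\gamma=1$ they span $\Rep(\tF)$, and $\rho\in\Rep(\tF)$ acts by $\tau\mapsto\rho|_{\tF^\gamma}\otimes\tau$. Let $Y_\gamma$ correspond to the trivial representation. By Frobenius reciprocity, $Y_\gamma\otimes Y_\gamma^*$ contains the permutation representation $\kk[\tF/\tF^\gamma]$.

Let $\xi$ be a character of $\K_H$. On $\Rep(\tF)$ it is given by a central element $z\in\tF$. Since $\xi$ is trivial on $Y_\gamma\otimes Y_\gamma^*$, we have $z\in\tF^\gamma$ for all $\gamma\in\tG_H$. Taking $\gamma\in S$ shows that the $S$-component of $z$ is central in $S$. Hence $z=1$.

Every simple object supported on $\tF\gamma\tF$ is a summand of some $\rho\otimes Y_\gamma$. So $\xi$ is a function on double cosets. The support of $Y_\gamma\otimes Y_{\gamma'}$ contains $\gamma\gamma'$, so this function is a homomorphism.
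\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:transplant}]
The central element $c$, with the trivial half-braiding, defines an invertible object $b\in\Z(\Vect_{\tG})\simeq\Z(\K)$. It has order $2$, dimension $1$ and trivial self-braiding, and it is supported on $c\tF$. Take $(\E,\varepsilon)$ from Proposition~\ref{prop:seed}, and put $\eta=\varepsilon\boxtimes b$. Then $T=\unit\oplus\eta$ is a commutative separable algebra in $\Z(\E\boxtimes\K)$. Following Shen's diagonal condensation \cite[\S1.3]{Shen}, define
\[
\D=(\E\boxtimes\K)_T,
\]
and let $\Phi\colon\E\boxtimes\K\to\D$ be the free module functor. The object $\eta$ has trivial degree, so $\D$ is a faithfully $G$-graded fusion category with $\D_H=(\E\boxtimes\K_H)_T$.

Let $\fp_0$ be the product spherical structure on $\E\boxtimes\K$. It gives $\eta$ dimension $-1$, so $\eta\otimes X\not\cong X$ for simple $X$. Hence $\Phi$ sends simple objects to simple objects and is essentially surjective. For simple $X$ and $X'$, we have $\Phi(X)\cong\Phi(X')$ exactly when $X'$ is isomorphic to $X$ or to $\eta\otimes X$.

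By \S\ref{subsec:traces}, the formula $a'_{\Phi(X)}=\Phi(a_X)$ therefore gives a bijection between the natural isomorphisms $a'\colon\id\Rightarrow(-)^{**}$ on $\D_H$ and those natural isomorphisms $a$ on $\E\boxtimes\K_H$ that satisfy
\begin{equation}\label{eq:descent}
\tr(a_{\eta\otimes X})=\tr(a_X)\quad\text{for all }X.
\end{equation}
Since $\Phi$ is faithful and essentially surjective, $a$ is monoidal if and only if $a'$ is. So the pivotal structures on $\D_H$ correspond to the pivotal structures on $\E\boxtimes\K_H$ that give $\eta$ dimension $1$. This bijection preserves dimensions, and hence sphericality.

As $\E$ has no non-trivial characters, Lemma~\ref{lem:characters} shows that the pivotal structures on $\E\boxtimes\K_H$ are the $\fp_0\tilde\chi$, where $\tilde\chi\colon\tG_H\to\kk^\times$ is trivial on $\tF$. The dimension of $\eta$ is then $-\tilde\chi(c)$. Because $S$ is perfect, the homomorphisms with $\tilde\chi(c)=-1$ are those of the form
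\begin{equation}\label{eq:tilde}
\tilde\chi(\gamma,x,t)=\chi(\gamma)\,t
\end{equation}
with $\chi\in\Hom(\Gamma_H,\kk^\times)$. Such a $\tilde\chi$ is trivial on $\tF$ exactly when $\chi|_F=\lambda$. Finally, $\fp_0\tilde\chi$ is spherical exactly when $\tilde\chi^2=1$.
\end{proof}

\subsection{The obstructions of the construction}\label{subsec:proofC}
The formulas below agree with those of \cite[\S6.3]{CJN} for the pointed extension $\Vect_V\subset\Vect_\Gamma$. The difference is that the pivotal structure on the trivial component is now unique.

\begin{proposition}\label{prop:values}
In the construction above, suppose that $V=\ker\pi$ is an elementary abelian $2$-group and that $F=V$. Put $W=\Hom(V,\mu_2)$ and $\C=\D_e$.
\begin{enumerate}
\item[(i)] $\C$ has exactly one pivotal structure, and it is spherical.
\item[(ii)] There is a $G$-equivariant embedding $W\subseteq\Inv(\Z(\C))$ under which $O_1(g)=(g\lambda)\lambda^{-1}$.
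\item[(iii)] Let $H$ be the stabilizer of $\lambda$, and let $s$ be a set-theoretic section of $\pi$ with $s(e)=1$. The class $O_2\in H^2(H,\mu_2)$ of $\D_H$ is represented by $\lambda\bigl(s(h)s(h')s(hh')^{-1}\bigr)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) is Proposition~\ref{prop:transplant} for the trivial subgroup. The pivotal structure on $\C$ comes from $\fp_0\tilde\lambda$, with $\tilde\lambda$ as in \eqref{eq:tilde}.

(ii) For a homomorphism $\nu\colon\tG_e\to\mu_2$, let $U_\nu$ be the unit object of $\Vect_{\tG_e}$ with half-braiding $\nu$. We regard it as an object of $\Z(\Vect_{\tG_e})\simeq\Z(\K_e)\subset\Z(\E\boxtimes\K_e)$. On the component of degree $g$ there is an isomorphism of bimodule functors
\begin{equation}\label{eq:commute}
-\otimes U_\nu\;\cong\;U_{g\nu}\otimes-.
\end{equation}
Indeed, fix $\gamma\in\tG$ of degree $g$. In $\Vect_{\tG}$, take the scalar $\nu(x)$ on the simple object $\gamma x$, for $x\in\tG_e$. This is an isomorphism of bimodule functors, so it passes to $\kk[\tF]$-bimodules.

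Equip the double dual on the degree $g$ component of $\E\boxtimes\K$ with the bimodule structure given by $\fp_0\tilde\lambda$. The structure $\fp_0$ is defined on all of $\E\boxtimes\K$, and it identifies this functor with the identity functor twisted by the character $\tilde\lambda=\tilde\lambda^{-1}$ on both sides. That is the functor $U_{\tilde\lambda}\otimes-\otimes U_{\tilde\lambda}$. By \eqref{eq:commute} it is isomorphic to $U_\nu\otimes-$ with $\nu=\tilde\lambda\cdot g\tilde\lambda$. This $\nu$ is the element $(g\lambda)\lambda^{-1}$ of $W$, extended trivially to $S\times\mu_2$.

For any $\nu\in W$ we have $\nu(c)=1$, so $U_\nu$ centralizes $T$. Hence $\Phi(U_\nu)$ is an invertible object of $\Z(\C)$, and the isomorphisms of bimodule functors above pass to $T$-modules. Thus $\nu\mapsto\Phi(U_\nu)$ is a $G$-equivariant homomorphism, and it sends $(g\lambda)\lambda^{-1}$ to $O_1(g)$.

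To see that it is injective, take $v\in V$. It is central in $\tG_e$, and with the trivial half-braiding it defines a central object that centralizes $T$. The image of this object in $\Z(\C)$ has double braiding $\nu(v)$ with $\Phi(U_\nu)$.

(iii) Define a function $\chi\colon\Gamma_H\to\mu_2$ by $\chi(v\,s(h))=\lambda(v)$, and define $\tilde\chi$ by \eqref{eq:tilde}. Since $\lambda$ is $H$-invariant, $\tilde\chi$ is constant on double cosets of $\tF$. So $a=\fp_0\tilde\chi$ is a natural isomorphism $\id\Rightarrow(-)^{**}$ on $\E\boxtimes\K_H$. For $X$ and $X'$ of degrees $h$ and $h'$,
\[
a_X\otimes a_{X'}=\lambda\bigl(s(h)s(h')s(hh')^{-1}\bigr)\,a_{X\otimes X'}.
\]
As $\tilde\chi(c\gamma)=-\tilde\chi(\gamma)$, condition \eqref{eq:descent} holds. So $a$ descends to $a'$ on $\D_H$, which satisfies the same identity. Taking $h=e$ or $h'=e$ shows that $a'$ is a pivotal structure on each component.

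For simple $X$ we have $\tr(a_X)^2=|X|^2$, because $\fp_0$ is spherical and $\tilde\chi^2=1$. The functor $\Phi$ preserves traces and squared norms of simple objects. By \eqref{eq:radford}, $a'$ is spherical on each component. The claim now follows from \eqref{eq:O2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
(i) Write $N$ additively. Let $W=N\oplus\mathbb{F}_2\lambda$, with the action of $G$ on $N$ extended by $g\lambda=\lambda+o(g)$. The cocycle identity says that this is an action. Put $V=\Hom(W,\mu_2)$ and $\Gamma=V\rtimes G$, and apply Proposition~\ref{prop:values}.

(ii) Let $V$ be the $G$-module of functions $G/H\to\mu_2$, and let $\lambda$ be evaluation at the coset $H$. The stabilizer of $\lambda$ is $H$. By Shapiro's lemma, restriction to $H$ followed by $\lambda$ is an isomorphism $H^2(G,V)\to H^2(H,\mu_2)$. Let $\Gamma$ be the extension of $G$ by $V$ whose class maps to $\omega$, and apply Proposition~\ref{prop:values}.

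(iii) Put $n_H=2$ for $H\in\cS$ and $n_H=4$ for $H\in\cP\setminus\cS$. Consider the $G$-module
\[
W=\bigoplus_{H\in\cP}(\zZ/n_H\zZ)[G/H],
\]
and let $e_H$ be the basis vector of the $H$th summand given by the trivial coset. Let $\Lambda_0$ and $\Lambda_1$ be the sets of elements $\sum_Hm_He_H$ with $\sum_Hm_H$ even and odd, respectively. Then $\Lambda_0$ is a subgroup, $\Lambda_1$ is a coset of it, and $2\Lambda_1\subseteq\Lambda_0$.

Put $V=\Hom(W,\kk^\times)$, so that $W$ is the character group of $V$. Let $F\le V$ be the annihilator of $\Lambda_0$. The elements of $\Lambda_1$ all restrict to the same homomorphism $\lambda\colon F\to\mu_2$, and they are precisely its extensions to $V$. Apply Proposition~\ref{prop:transplant} with $\Gamma=V\rtimes G$.

Let $L\le G$. A character of $V$ extends to $V\rtimes L$ exactly when it is $L$-invariant, and it can then be extended trivially on $L$. So $\D_L$ admits a pivotal structure if and only if $L$ fixes some $w\in\Lambda_1$. It admits a spherical structure if and only if such a $w$ can be chosen with $2w=0$.

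If $L\in\cP$, take $w=e_L$; for $L\in\cS$ this satisfies $2w=0$. Conversely, suppose that $L$ fixes $w=\sum_Hm_He_H\in\Lambda_1$, and pick $H$ with $m_H$ odd. Then $L$ fixes $e_H$, so $L\le H$ and $L\in\cP$. If moreover $2w=0$, then $n_H=2$. So $H\in\cS$, and hence $L\in\cS$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
Theorem~\ref{thm:B} gives (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c) is clear. If $\chr\kk\ne2$, apply Theorem~\ref{thm:C}(ii) with $H=1$. A pivotal structure on $\D$ would extend the unique one on $\C$, which is impossible because $O_1$ is non-trivial.
\end{proof}

\subsection{Examples}\label{subsec:examples}

\begin{example}
Let $\Gamma$ be the alternating group of degree $4$, let $F$ be its Klein four-subgroup, and let $\lambda$ be non-trivial. Every character of $\Gamma$ is trivial on $F$. So Proposition~\ref{prop:transplant} gives a non-pivotal $\zZ/3\zZ$-extension of a spherical fusion category, although the values of $O_1$ have order at most $2$.

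No crossed product has this property. The spherical structures on $\C$ form a torsor over a $2$-group. A group $G$ of odd order acting on $\C$ therefore fixes one of them, and that structure extends to $\C\rtimes G$.
\end{example}

\begin{example}
For any non-trivial $G$, take $\cS=\cP$ to be the set of proper subgroups. Then $\D$ is not pivotal, while every $\D_H$ with $H\neq G$ is spherical. If instead $\cS=\{1\}$ and $\cP$ contains all subgroups, we get a pivotal $G$-extension of a spherical category that has no spherical structure.

The sets $\cS$ and $\cP$ need not be stable under conjugation. For $G=S_3$, we can arrange that $\D_H$ is pivotal for exactly one of the three subgroups of order $2$.
\end{example}

\begin{example}
Suppose that $\Gr(\D)$ is commutative and $O_1$ is trivial. Then $G$ is abelian, and the cocycle in Theorem~\ref{thm:A}(iii) is symmetric. As $\kk^\times$ is divisible, it is a coboundary. So for such extensions $O_1$ is the only obstruction to extending a pivotal structure.
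\end{example}

\begin{example}\label{ex:nonss}
Theorem~\ref{thm:B} needs semisimplicity. Let $\chr\kk=2$, and let $\C$ be the unimodular finite tensor category of representations of $\langle x\rangle\times\langle y\rangle\cong(\zZ/2\zZ)^2$. Acting by $x$ defines a pivotal structure. Its square is the Radford isomorphism, so it is spherical in the sense used in \cite{CJN}. The autoequivalence exchanging $x$ and $y$ does not preserve it. Hence it does not extend to $\C\rtimes\zZ/2\zZ$, and $O_1$ is non-trivial.
\end{example}

\end{document}
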